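\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newtheorem*{theorem'}{Theorem}

\begin{document}

\title{Eisenstein series and the curvature of the\\ Takhtajan-Zograf metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A formula for the Riemann tensor of the Takhtajan-Zograf metric is derived, and is evaluated for degenerating surfaces by melding Eisenstein series across collars. The bisectional curvature for two adjacent pinching directions tends to a positive triple product of Eisenstein series. It follows that the metric is not negatively curved on any Teichm\"{u}ller space of dimension at least two.
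\end{abstract}

\section{Introduction}

A hyperbolic Riemann surface $R$ of genus $g$ with $n\ge1$ punctures carries an Eisenstein series $E_p=E_p(\zeta;2)$ for each puncture $p$. The Teichm\"{u}ller space $\T_{g,n}$ has complex dimension $3g-3+n$, and its tangent space at $R$ is the space $\mathcal H(R)$ of harmonic Beltrami differentials. With $E=\sum_pE_p$ and $dA$ the hyperbolic area element, the Weil-Petersson (WP) and Takhtajan-Zograf (TZ) metrics are
\[
\langle\mu,\nu\rangle_{WP}=\int_R\mu\bar\nu\,dA
\qquad\mbox{and}\qquad
\langle\mu,\nu\rangle_{TZ}=\int_R\mu\bar\nu\,E\,dA .
\]

The two metrics have much in common. Both are K\"{a}hler, incomplete and invariant under the mapping class group. L. Takhtajan and P. Zograf discovered the second metric as the contribution of the cusps to the local index theorem \cite{TZ}, and K. Obitsu proved its incompleteness \cite{Ob1}. Its K\"{a}hler form is a multiple of a Chern form for the cotangent lines at the punctures \cite{Weng,Wlcusps,PTT}. Its behavior near the divisor of noded curves was estimated by Obitsu, W.-K. To and L. Weng \cite{OTW,Ob3}, and complete expansions were obtained by R. Melrose and X. Zhu \cite{MZ}.

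L. Ahlfors showed that the WP metric has negative Ricci and holomorphic sectional curvatures \cite{Ah}. A. Tromba and S. Wolpert computed its Riemann tensor and showed that all sectional curvatures are negative \cite{Tr,Wlchern}. Obitsu asked whether the curvature of the TZ metric is negative as well \cite{Ob2}. To our knowledge neither the sign nor a formula for the tensor has been found. We answer the question in the negative.

\begin{theorem'}
Let $n\ge1$ and $3g-3+n\ge2$. The TZ metric of $\T_{g,n}$ has the following properties.
\begin{enumerate}
\item The sectional curvature takes both signs.
\item The sectional curvature has no upper bound if $g\ge2$, if $g=1$ and $n\ge4$, or if $g=0$ and $n\ge10$.
\item For all but finitely many $(g,n)$ the Ricci curvature takes both signs and the holomorphic sectional curvature takes positive values.
\end{enumerate}
\end{theorem'}

The WP completion of Teichm\"{u}ller space is a $CAT(0)$ space \cite{Yam}. By the theorem and \cite[Chap. II.1]{BH} the TZ completion is not, and in the cases of the second statement it is not $CAT(\kappa)$ for any $\kappa$.

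Our method comes from the work of Obitsu and Wolpert \cite{OW}. For $D$ the hyperbolic Laplacian, they showed that $(D-2)^{-1}$ carries the curvature defect of a grafted metric to a multiple of the {\em melding} of the two Eisenstein series of a node. They used the observation to expand the hyperbolic and WP metrics. We first express the TZ Riemann tensor in terms of the same operator (Theorem \ref{tensor}). We then apply the operator to a different source in the collar, the squared modulus of a geodesic-length gradient, and again find the melding. The result is an explicit family of positively curved sections.

Consider a noded surface $R_0$. Write $E_{k,1},E_{k,2}$ for the Eisenstein series of the two cusps at the $k^{th}$ node, extended by zero to the other components. Write $E$ for the sum of the series of the $n$ unpaired punctures, and $F_k$ for the sum of the mean values of $E$ on the two horocycles of length one at the $k^{th}$ node.

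\begin{theorem'}
Suppose that each component of $R_0$ contains an unpaired puncture, and let $j\ne k$ be nodes. As $R$ tends to $R_0$, the TZ holomorphic bisectional curvature for the WP gradients of the pinching lengths $\ell_j,\ell_k$ tends to
\[
\frac{4}{9F_jF_k}\int_{R_0}E\,(E_{j,1}+E_{j,2})(E_{k,1}+E_{k,2})\,dA .
\]
The limit is positive if some component meets both nodes.
\end{theorem'}

The second theorem is Theorem \ref{limit} below. The first is the combination of Corollary \ref{sect} and Theorems \ref{ricci} and \ref{holsec}. We do not determine the finite set of exceptions in its third statement. We also leave open the sign of the scalar curvature, and in particular of the curvature of the one dimensional spaces $\T_{1,1}$ and $\T_{0,4}$.

\section{The TZ Riemann tensor}

We fix notation and recall standard facts; see \cite{Iw}. Write $R=\mathbb H/\Gamma$ and $\zeta=x+iy$. For a puncture $q$ represented by a cusp of width one at infinity, $\{y>1\}$ covers the {\em cusp region} and $e^{2\pi i\zeta}$ is the {\em cusp coordinate}. The series $E_q$ is the sum of the translates of $y^2$. It is positive, satisfies $DE_q=2E_q$, and in the cusp region of $q$
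\[
E_p=\delta_{pq}\,y^2+\phi_{pq}\,y^{-1}+O(e^{-y}),\qquad \phi_{pq}=\phi_{qp}.
\]
For a nonempty set $A$ of punctures put $E_A=\sum_{p\in A}E_p$. For $q\notin A$ put $F_A(q)=\sum_{p\in A}\phi_{pq}$. The quantity is the mean of $E_A$ on the horocycle $y=1$ and so is positive. In this section $E$ denotes any $E_A$, and TZ refers to the metric with weight $E_A$. The letter $c$ denotes positive constants.

The Green's operator $G=(2-D)^{-1}$ assigns to a bounded function $f$ the unique bounded solution of $(2-D)u=f$. Its kernel on $\mathbb H$, as a function of distance $d$, is given by a Legendre function,
\begin{equation}\label{kernel}
\mathcal G=\frac1{2\pi}Q_1(\cosh d)\ge\frac1{6\pi\cosh^2d}.
\end{equation}
The WP orthogonal projection $\Pi$ of Beltrami differentials to $\mathcal H(R)$ has a kernel of modulus $c\cosh^{-4}(d/2)$. Hence $|\Pi\nu|\le c\,G|\nu|$ for bounded $\nu$.

Let $S(k)$ be the space of functions on $\mathbb H$ with $f(\gamma\zeta)(\gamma'/|\gamma'|)^k=f(\zeta)$ for $\gamma\in\Gamma$. The Maass operators $K_k=2iy\partial_\zeta+k$ map $S(k)$ to $S(k+1)$ and obey the Leibniz rule. Their adjoints are $K_k^*=2iy\partial_{\bar\zeta}+k+1$, and
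\begin{equation}\label{comm}
K_{-2}K_{-2}^*=K_{-1}^*K_{-1}+2,\qquad K_{-1}K_{-1}^*=-D .
\end{equation}
The space $\mathcal H(R)$ is the $L^2$-kernel of $K_{-2}$. Its elements and their derivatives decay exponentially in $y$ at the cusps. For $\mu\in\mathcal H(R)$ define
\[
L_\mu f=-4y^2\partial_\zeta(\mu\,\partial_\zeta f)=\mu K_1K_0f,\qquad
\dot E_\mu=GL_\mu E,\qquad T\mu=\Pi(E\mu).
\]
The operator $L_\mu$ is symmetric for the bilinear pairing $\int f_1f_2\,dA$. Termwise differentiation gives $|\nabla E|\le2E$ and $|K_1K_0E|\le6E$. Therefore
\begin{equation}\label{major}
|T\mu|+|\dot E_\mu|\le c\,G(E|\mu|).
\end{equation}

\begin{lemma}\label{ident}
Let $f_1,f_2$ be smooth real functions on $R$ which, with their derivatives, grow at most polynomially in the cusps. For $\mu\in\mathcal H(R)$,
\[
\Re\int_RG(L_\mu f_1)\overline{L_\mu f_2}\,dA-\int_R|\mu|^2\nabla f_1\cdot\nabla f_2\,dA
=-2\Re\bigl\langle(1-\Pi)(f_1\mu),f_2\mu\bigr\rangle_{WP}.
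\]
\end{lemma}
\begin{proof}
Let $a$ and $b$ be the closures of $K_{-2}$ and $K_{-1}$. Since $R$ is complete, (\ref{comm}) holds as a relation of self-adjoint operators. In particular $aa^*\ge2$, and so $1-\Pi=a^*(aa^*)^{-1}a$. Furthermore $2(aa^*)^{-1}=2(b^*b+2)^{-1}=1-b^*Gb$ on the domain of $b$. For $\nu_i=f_i\mu$ we find
\[
2\langle(1-\Pi)\nu_1,\nu_2\rangle=\langle a\nu_1,a\nu_2\rangle-\langle Gba\nu_1,ba\nu_2\rangle .
\]
Since $a\mu=0$, we have $a\nu_i=\mu K_0f_i$ and $ba\nu_i=L_\mu f_i$. Now take real parts and use $\Re(K_0f_1\overline{K_0f_2})=\nabla f_1\cdot\nabla f_2$.
\end{proof}

We next construct a K\"{a}hler potential. For a basis $\{\mu_\alpha\}$ of $\mathcal H(R)$ put $\mu=\sum s_\alpha\mu_\alpha$. The conformal structures of the metrics
\[
dg_s^2=y^{-2}|d\zeta+\mu\,d\bar\zeta|^2
\]
provide holomorphic coordinates $s$ for Teichm\"{u}ller space at $R$. Since $\mu/y^2$ is antiholomorphic, the coframe $\theta=(d\zeta+\mu\,d\bar\zeta)/y$ satisfies $d\theta=-i(dx/y)\wedge\theta$ for every $s$. The curvature form of $dg_s^2$ is thus $-dA$, while its area form is $(1-|\mu|^2)dA$. Let $D_s$ be the Laplacian of $dg_s^2$ multiplied by $1-|\mu|^2$. The Dirichlet integral of $dg_s^2$ is
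\[
\int\frac{1+|\mu|^2}{1-|\mu|^2}\,|\nabla f|^2dA-8\Re\int\frac{\mu f_\zeta^2}{1-|\mu|^2}\,dx\,dy,
\]
and consequently
\begin{equation}\label{Ds}
D_s=D+L_\mu+\overline{L_\mu}+2\operatorname{div}(|\mu|^2\nabla\,\cdot\,)+O(|s|^3).
\end{equation}
The metric $e^{2f}dg_s^2$ has curvature $-1$ exactly when $D_sf=(1-|\mu|^2)e^{2f}-1$, that is, when
\begin{equation}\label{pce}
(2-D)f=N(s,f):=(D_s-D)f+|\mu|^2e^{2f}-(e^{2f}-1-2f).
\end{equation}

For a holomorphic family, let $w$ be a fiber coordinate centered at the puncture $p$ and varying holomorphically, and let $w_*$ be the cusp coordinate. We call $\varrho_p=|dw/dw_*|(p)$ the {\em cusp radius}. A change of $w$ alters $\log\varrho_p$ by a pluriharmonic function. The first statement below is known \cite{Wlcusps,PTT}. It is recovered in proving the second.

\begin{lemma}\label{pot}
The function $-\frac3{2\pi}\sum_{p\in A}\log\varrho_p$ is a local potential for the TZ metric. For $s$ small (\ref{pce}) has a bounded solution $f(s)$, and $P(s)=\int_RE\,N(s,f(s))\,dA$ is also a potential. The function $P$ is real analytic and its Taylor series can be computed under the integral.
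\end{lemma}
\begin{proof}
Let $X^k_a$ be the space of functions on $R$ whose $C^{k,1/2}$-norms on unit balls of $\mathbb H$ are bounded, and are $O(y^{-a})$ in the cusps. We have $(2-D)y^{-3/4}=\frac{11}{16}y^{-3/4}$. By the maximum principle and the Schauder estimates, $2-D$ is an isomorphism from $X^2_{3/4}$ to $X^0_{3/4}$. The first two terms of $N$ decay exponentially and the third vanishes to second order in $f$. Hence $N$ is a real analytic map of $s$ and $f\in X^2_{3/4}$ into $X^0_{3/2}$. The implicit function theorem provides a real analytic solution $f(s)=G|\mu|^2+O(|s|^3)$. The metric $e^{2f}dg_s^2$ is complete and so is the hyperbolic metric. Integration against $E\,dA$ is continuous on $X^0_{3/2}$, which gives the last statement.

Let $z$ be the cusp coordinate of $R$ at $p$. In this coordinate $\mu$ is H\"{o}lder continuous and vanishes at the origin. The Beltrami equation has a local solution $w$ of class $C^{1,1/2}$, holomorphic in $s$, with $w=z+O(|z|^{3/2})$ and $\partial_zw=1+O(|z|^{1/2})$. Since the hyperbolic metric is $(|dw_*|/|w_*|\log|w_*|)^2$, we find
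\[
e^f=\frac{2\pi y}{2\pi y+\log\varrho_p}\bigl(1+O(e^{-\pi y})\bigr),
\qquad f=-\frac{\log\varrho_p}{2\pi y}+O(y^{-2}).
\]
Let $\eta$ be a cutoff, a fixed function of $y/Y$ in each cusp, equal to one for $y<Y$ and to zero for $y>2Y$. Then $\int\eta E(2-D)f\,dA=\int f(2-D)(\eta E)\,dA$, and in a cusp $\int y^{-1}(2-D)(\eta y^2)\,dA=3$. On letting $Y$ tend to infinity we obtain
\[
P=-\frac3{2\pi}\sum_{p\in A}\log\varrho_p .
\]
The complex Hessian of the right side is a globally defined form on Teichm\"{u}ller space. It equals the TZ form at $R$, since $P=\int E|\mu|^2dA+O(|s|^3)$. As $R$ is arbitrary, the two forms agree everywhere.
\end{proof}

Our sign convention for the Riemann tensor is
\begin{equation}\label{conv}
\Rm_{\alpha\bar\beta\gamma\bar\delta}=-P_{\alpha\bar\beta\gamma\bar\delta}+\sum P^{\bar\tau\sigma}P_{\alpha\gamma\bar\tau}P_{\sigma\bar\beta\bar\delta},
\end{equation}
for which projective space is positively curved. The holomorphic bisectional curvature for $\mu_\alpha,\mu_\gamma$ is $\Rm_{\alpha\bar\alpha\gamma\bar\gamma}/(\|\mu_\alpha\|^2_{TZ}\|\mu_\gamma\|_{TZ}^2)$. Put $u_{\alpha\bar\beta}=G(\mu_\alpha\bar\mu_\beta)$ and
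\[
\Lambda_{\alpha\bar\beta\gamma\bar\delta}=\int_R\Bigl(E\,(\mu_\alpha\bar\mu_\beta+u_{\alpha\bar\beta})-(T\mu_\alpha)\bar\mu_\beta-\mu_\alpha\overline{T\mu_\beta}\Bigr)u_{\gamma\bar\delta}\,dA .
\]
Define $S_{\alpha\gamma}\in\mathcal H(R)$ by requiring for all $\nu\in\mathcal H(R)$ that
\[
\langle S_{\alpha\gamma},\nu\rangle_{TZ}=\int_R(\dot E_{\mu_\alpha}\mu_\gamma+\dot E_{\mu_\gamma}\mu_\alpha)\,\bar\nu\,dA .
\]

\begin{theorem}\label{tensor}
The Riemann tensor of the TZ metric is
\[
\Rm_{\alpha\bar\beta\gamma\bar\delta}=2\bigl(\Lambda_{\alpha\bar\beta\gamma\bar\delta}+\Lambda_{\gamma\bar\delta\alpha\bar\beta}+\Lambda_{\alpha\bar\delta\gamma\bar\beta}+\Lambda_{\gamma\bar\beta\alpha\bar\delta}\bigr)+\langle S_{\alpha\gamma},S_{\beta\delta}\rangle_{TZ}.
\]
\end{theorem}
\begin{proof}
Write $u=G|\mu|^2$ and $L=L_\mu$. From (\ref{Ds}) and (\ref{pce}) the homogeneous terms of $N(s,f(s))$ are
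\begin{gather*}
N_2=|\mu|^2,\qquad N_3=(L+\bar L)u,\\
N_4=(L+\bar L)G(L+\bar L)u+2\operatorname{div}(|\mu|^2\nabla u)+2|\mu|^2u-2u^2 .
\end{gather*}
We integrate against $E$. The decay of $\mu$ justifies the integrations by parts. The part of $P$ of bidegree $(2,1)$ in $(s,\bar s)$ is $\int E\,Lu\,dA=\int\dot E_\mu|\mu|^2dA$. Thus $P_{\alpha\gamma\bar\tau}=\langle S_{\alpha\gamma},\mu_\tau\rangle_{TZ}$, and the sum in (\ref{conv}) is $\langle S_{\alpha\gamma},S_{\beta\delta}\rangle_{TZ}$. The part of bidegree $(2,2)$ is
\[
2\Re\int G(LE)\overline{Lu}\,dA-2\int|\mu|^2\nabla E\cdot\nabla u\,dA+2\int E(|\mu|^2-u)u\,dA .
\]
By Lemma \ref{ident} the first two terms sum to $-4\int E|\mu|^2u\,dA+4\Re\int(T\mu)\bar\mu u\,dA$. The part of bidegree $(2,2)$ is therefore $-2\sum\Lambda_{\alpha\bar\beta\gamma\bar\delta}s_\alpha\bar s_\beta s_\gamma\bar s_\delta$. Differentiation gives the formula.
\end{proof}

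\section{The melding of $E(\zeta;2)$ across a collar}

Consider a simple closed geodesic of length $\ell<\frac14$. For $d$ the signed distance to the geodesic put $v=\ell\sinh d$ and $r=\ell\cosh d$. With $x\in\mathbb R/\mathbb Z$ the angular coordinate,
\[
ds^2=r^{-2}dv^2+r^2dx^2,\qquad r^2=v^2+\ell^2,\qquad dA=dv\,dx .
\]
A cusp is the case $\ell=0$, with $v=r=1/y$. By the collar lemma the regions $\{r<2\}$ are embedded and mutually disjoint. We call $\{r<1\}$ the {\em collar} of the geodesic, and $\{\frac12<r<1\}$ the {\em band} of a collar or cusp. For functions of $v$ the Laplacian is $\partial_vr^2\partial_v$, and
\begin{equation}\label{model}
\begin{aligned}
(2-D)r^{-2}&=4\ell^2r^{-4},&\qquad(2-D)r^{-1}&=2r^{-1}+\ell^2r^{-3},\\
(2-D)r&=\ell^2r^{-1},&(2-D)r^2&=-4v^2 .
\end{aligned}
\end{equation}

Now let $R$ tend to a noded surface $R_0$ in the Deligne-Mumford space $\Mbar_{g,n}$. We regard $R_0$ as a union of punctured surfaces. The $k^{th}$ node corresponds to a geodesic of length $\ell_k$ with collar $C_k$. Extend $r$ by the value $1$ outside these collars and the cusp regions. We use the standard description of degeneration \cite{Bers,Wlhyp,OW}: each $\ell_k$ tends to zero, and for each $\delta>0$ the set $\{r\ge\delta\}$, with its metric and collar coordinates, converges smoothly to the corresponding subset of $R_0$. For a plumbing family $zw=t$ the comparison can be made by the conformal inclusions, and $\ell\log(1/|t|)$ tends to $2\pi^2$. Convergence of functions will mean uniform convergence on each set $\{r\ge\delta\}$.

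\begin{lemma}\label{green}
With an absolute constant $c$,
\[
G(r^2)\le2r\qquad\mbox{and}\qquad G(r^{-1}\one_{C_k})\le r^{-1}\one_{C_k}+cr .
\]
If functions $f$ on $R$ are uniformly bounded and converge to $f_0$ on $R_0$, then $Gf$ converges to $Gf_0$.
\end{lemma}
\begin{proof}
The function $2r-r^2$ is bounded and of class $C^{1,1}$ on $R$. By (\ref{model}) it satisfies $(2-D)(2r-r^2)\ge r^2$. The first bound follows since $G$ is positive. Fix a smooth function $\chi(r)$ with values in $[0,1]$, equal to one for $r\le\frac12$ and to zero near $r=1$. By (\ref{model}) we have $r^{-1}\one_{C_k}\le(2-D)(\chi r^{-1}\one_{C_k})+cr^2$, which gives the second bound. Finally $|Gf|\le\frac12\sup|f|$. By interior estimates every sequence of the functions $Gf$ has a convergent subsequence. The limit is a bounded solution of $(2-D)u=f_0$ and so is $Gf_0$.
\end{proof}

Obitsu and Wolpert form the melding by truncating the two Eisenstein series of a node and adding the results. We use a variant in which the two leading terms $y^2$ are joined into the single function $r^{-2}$ and the remainder is supplied by $G$. For related convergence results on hyperbolic Eisenstein series see \cite{Fal,GJM}.

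\begin{definition}\label{meld}
For $C$ a collar or cusp region, let $\kappa_C=D(\chi r^{-2})-\chi D(r^{-2})$ on $C$ and $\kappa_C=0$ elsewhere. The melding for $C$ is
\[
E^\dagger_C=\chi r^{-2}\one_C+G\kappa_C .
\]
\end{definition}

The function $\kappa_C$ is uniformly bounded and is supported in the band. From (\ref{model}) and Lemma \ref{green}, with an absolute constant,
\begin{equation}\label{meldprop}
(2-D)E_C^\dagger=4\ell^2\chi r^{-4}\one_C,\qquad E^\dagger_C=r^{-2}\one_C+O(r).
\end{equation}
For the cusp region of $p$ the difference $E_C^\dagger-E_p$ is a bounded solution of $Du=2u$, and so $E_C^\dagger=E_p$. The last part of Lemma \ref{green} now has two consequences. Each $E_p$ converges to the series of $p$ on $R_0$, which is zero on the components not containing $p$. The melding $E^\dagger_{C_k}$ converges to $E_{k,1}+E_{k,2}$.

Lift the $k^{th}$ geodesic to the imaginary axis, with stabilizer $\Gamma_k$, and put
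\[
\mu_k=\ell_k^{-1}y^2\sum_{\gamma\in\Gamma_k\backslash\Gamma}\overline{(\gamma'/\gamma)^2}\ \in\mathcal H(R).
\]
By Gardiner's formula $\mu_k$ is a multiple of the WP gradient of $\ell_k$. Estimates of the following kind were used by Wolpert to study the WP curvature \cite{Wlcurv}.

\begin{lemma}\label{grad}
With absolute constants, $|\mu_k|=\ell_kr^{-2}\one_{C_k}+O(\ell_kr)$ on $R$, and $|\mu_k|=O(\ell_kr^4)$ in the cusp regions. Furthermore
\[
G|\mu_k|^2=\tfrac14E^\dagger_{C_k}+O\bigl(\ell_k^2(r^{-1}\one_{C_k}+r)\bigr).
\]
\end{lemma}
\begin{proof}
On $\mathbb H$ put $\tilde r=\ell_k\cosh d$, for $d$ the distance to the imaginary axis. The term of the series for $\gamma$ has modulus $\ell_k\tilde r(\gamma\zeta)^{-2}$. Exactly one term has $\tilde r<1$ if $\zeta$ lies over $C_k$, and otherwise none does. If $\tilde r(\gamma\zeta)\ge1$, then the set $\tilde B=\{\frac12<\tilde r<1\}$ contains a disc of radius $\frac14$ within distance $\log\tilde r(\gamma\zeta)+c$ of $\gamma\zeta$. From (\ref{kernel}),
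\[
\tilde r(\gamma\zeta)^{-2}\le c\int_{\gamma^{-1}\tilde B}\mathcal G(\zeta,\cdot)\,dA .
\]
The sets $\gamma^{-1}\tilde B$ are disjoint and lie over the band of $C_k$. The integrals therefore sum to at most $4G(r^2)\le8r$, which gives the first estimate. In a cusp, $\bar\mu_k/y^2$ is holomorphic in $e^{2\pi i\zeta}$, vanishes at the puncture and is $O(\ell_k)$ on $y=1$. The Schwarz Lemma gives the second estimate. Finally
\[
|\mu_k|^2=\ell_k^2\chi r^{-4}\one_{C_k}+O\bigl(\ell_k^2(r^{-1}\one_{C_k}+r^2)\bigr),
\]
and we apply $G$, using (\ref{meldprop}) and Lemma \ref{green}.
\end{proof}

\section{The degeneration of the bisectional curvature}

We return to the sum $E$ over all $n$ punctures and evaluate the tensor on the differentials $\mu_k$. The constant $F_k$ of the Introduction is $\sum\phi_{pq}$ for $R_0$, where $p$ ranges over the unpaired punctures and $q$ over the two cusps of the $k^{th}$ node.

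\begin{theorem}\label{limit}
Suppose that each component of $R_0$ contains an unpaired puncture. As $R$ tends to $R_0$, $\|\mu_k\|^2_{TZ}$ tends to $\frac34F_k>0$, and for $j\ne k$
\[
\Rm_{j\bar jk\bar k}\longrightarrow\frac14\int_{R_0}E\,(E_{j,1}+E_{j,2})(E_{k,1}+E_{k,2})\,dA .
\]
\end{theorem}
\begin{proof}
We first collect pointwise bounds. By hypothesis $E$ is bounded below by a positive constant on $\{r=1\}$. On a collar the function $\ell+v\arctan(v/\ell)$ is annihilated by $2-D$ and is comparable to $r$. The maximum principle and (\ref{meldprop}) give the first row of the following table, as a two-sided bound. The other rows are upper bounds up to constants. The second and third are from Lemma \ref{grad}. The last two follow from the first two, Lemma \ref{green} and (\ref{major}).
\[
\begin{array}{l|cccc}
 & C_j & C_k & \mbox{cusp regions} & \mbox{elsewhere}\\ \hline
E & r & r & r^{-2} & r\\
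|\mu_j|/\ell_j & r^{-2} & r & r^4 & r\\
u_{j\bar j} & r^{-2} & r & r & r\\
(|T\mu_j|+|\dot E_{\mu_j}|)/\ell_j & r^{-1} & r & r & r\\
|u_{j\bar k}|/(\ell_j\ell_k) & r^{-1} & r^{-1} & r & r
\end{array}
\]
The bounds also hold with $j$ and $k$ interchanged. On a collar $\int r^{-2}dA=O(\ell^{-1})$ and $\int r^{-3}dA=O(\ell^{-2})$.

{\bf The norms.} Write $\kappa_p$ for the function of Definition \ref{meld} at the puncture $p$. By the symmetry of $G$ and Lemma \ref{grad},
\[
\|\mu_k\|^2_{TZ}=O(\ell_k^2)+\sum_p\int_R\kappa_p\,u_{k\bar k}\,dA\longrightarrow\frac14\sum_p\int_{R_0}\kappa_p\,(E_{k,1}+E_{k,2})\,dA .
\]
Since $\kappa_p=(D-2)(\chi y^2)$, Green's formula gives $\int\kappa_pE_q\,dA=3\phi_{pq}$ for $q\ne p$. The limit is $\frac34F_k$.

{\bf The remainder terms.} We apply Theorem \ref{tensor}. The integrand of $\Lambda_{j\bar jk\bar k}$ differs from $Eu_{j\bar j}u_{k\bar k}$ by $O(\ell_j^2r^{-2})$ on $C_j$ and by $O(\ell_j^2)$ off $C_j$. The difference has integral $O(\ell_j)$. The term $\Lambda_{k\bar kj\bar j}$ is treated in the same way. The integrands of $\Lambda_{j\bar kk\bar j}$ and $\Lambda_{k\bar jj\bar k}$ are $O(\ell_j^2\ell_k^2r^{-2})$ on $C_j\cup C_k$ and $O(\ell_j^2\ell_k^2)$ on the complement. By the Cauchy-Schwarz inequality
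\[
\|S_{jk}\|^2_{TZ}\le\int_R|\dot E_{\mu_j}\mu_k+\dot E_{\mu_k}\mu_j|^2E^{-1}dA .
\]
The last integrand is $O(\ell_j^2\ell_k^2r^{-3})$ on $C_j\cup C_k$ and $O(\ell_j^2\ell_k^2)$ on the complement, so the integral is $O(\ell_j^2+\ell_k^2)$. Altogether
\[
\Rm_{j\bar jk\bar k}=4\int_RE\,u_{j\bar j}\,u_{k\bar k}\,dA+O(\ell_j+\ell_k).
\]

{\bf The principal term.} By the table $Eu_{j\bar j}u_{k\bar k}$ is uniformly bounded, and the set $\{r<\delta\}$ has area $O(\delta)$. On $\{r\ge\delta\}$ the function $4u_{k\bar k}$ converges to $E_{k,1}+E_{k,2}$ by Lemma \ref{grad}, and likewise for $j$. The limit follows.
\end{proof}

\begin{corollary}\label{sect}
For $3g-3+n\ge2$ the TZ metric of $\T_{g,n}$ has sections of positive curvature. The sectional curvature has no upper bound if $g\ge2$, if $g=1$ and $n\ge4$, or if $g=0$ and $n\ge10$.
\end{corollary}
\begin{proof}
By the Bianchi identity, the bisectional curvature for real unit vectors $X,Y$ is a combination, with bounded nonnegative coefficients, of the sectional curvatures for $X,Y$ and for $X,JY$. It suffices to consider the limit in Theorem \ref{limit}. Choose $R_0$ with two nodes as follows. For $g\ge2$ take $R_0$ irreducible. For $g=1$ take two spheres joined at both nodes, each with an unpaired puncture. For $g=0$ take a chain of three spheres with at least $2$, $1$ and $2$ unpaired punctures. In each case a component meets both nodes and the limit is positive.

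For the second statement we let $R_0$ itself degenerate. Suppose first that $g\ge2$, or that $g=1$ and each sphere has at least two unpaired punctures. Pinch two disjoint curves, each surrounding one cusp of the first node and one cusp of the second. The curves cut off two pieces which converge to thrice punctured spheres and contain none of the original punctures. Let $\epsilon$ be the sum of the values of $E$ at convergent base points of the two pieces. By the remarks following (\ref{meldprop}), $\epsilon$ tends to zero, while $E_{1,1}+E_{1,2}$ and $E_{2,1}+E_{2,2}$ have positive limits on both pieces. Since $|\nabla\log E|\le2$, the constants $F_1,F_2$ are $O(\epsilon)$ and the triple integral is at least $c\epsilon$. The limiting bisectional curvature is at least $c/\epsilon$.

For $g=0$ put four unpaired punctures on each end sphere and $n-8\ge2$ on the middle sphere. On the middle sphere pinch a curve surrounding the two paired cusps, and let $\epsilon$ be the value of $E$ at a base point of the piece cut off. On each end sphere pinch two curves, each surrounding two unpaired punctures. The mean of $E$ at the paired cusp of an end sphere then tends to zero, and we pinch fast enough that it is at most $\epsilon$. The same estimate applies.
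\end{proof}

{\bf Comparison to the expansion of the hyperbolic metric.} The constant $\frac49$ can be checked by a formal calculation, which is not needed for the proof. Write $I$ for the triple integral. By \cite{OW}, opening the $k^{th}$ node multiplies the hyperbolic metric away from the collar by $1+\frac13\ell_k^2(E_{k,1}+E_{k,2})$ to leading order. The potential of Lemma \ref{pot} then increases by $\frac12F_k\ell_k^2$. The series $E$ changes by $-\frac23\ell_k^2G(E(E_{k,1}+E_{k,2}))$, and so $-\log F_j$ increases by $\frac29\ell_k^2I/F_j$. The quotient of the two increments is $4I/(9F_jF_k)$. In this sense the positive curvature comes from the positive sign of the Obitsu-Wolpert correction.

\section{The Ricci and holomorphic sectional curvatures}

Nonpositivity of either curvature is a subharmonicity condition, and such conditions pass to limits. We will only need the leading terms of expansions.

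For a set $A$ of punctures and a local holomorphic frame $\{\varphi_i\}$ of the cotangent bundle of Teichm\"{u}ller space, put
\begin{gather*}
W_{ij}=\int_R\varphi_i\bar\varphi_j(ds^2)^{-1},\qquad Z_{ij}=\int_RE_A\,\varphi_i\bar\varphi_j(ds^2)^{-1},\\
\V_A=\log\det Z-2\log\det W .
\end{gather*}
In the dual frame the metric with weight $E_A$ has the conjugate of $W^{-1}ZW^{-1}$ as its matrix. Its Ricci form is therefore $-i\partial\bar\partial\V_A$. A change of frame alters $\V_A$ by a pluriharmonic function.

Consider surfaces $R'$ and $R''$, varying in open subsets of their Teichm\"{u}ller spaces with joint parameter $s$. Plumb punctures $q'\in R'$ and $q''\in R''$, using coordinates holomorphic in $s$, to obtain the family $R_{s,t}$. The regular $2$-differentials form a holomorphic vector bundle across $t=0$ \cite{Bers,Ms}. Choose a local frame consisting of $\varphi_0$, the $\varphi'_i$ and the $\varphi''_i$, with the following properties at $t=0$. The differential $\varphi_0$ has double poles of residue one at the node. The $\varphi_i'$ vanish on $R''$ and form a cotangent frame for $R'$. The $\varphi''_i$ vanish on $R'$ and form a cotangent frame for $R''$. Let $d''$ be the dimension of the Teichm\"{u}ller space of $R''$.

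\begin{lemma}\label{vol}
The following hold as $t$ tends to zero, locally uniformly in $s$, up to an additive constant and a term $o(1)$.
\begin{enumerate}
\item If $A\subset R'$, then
\[
\V_A(R_{s,t})=(4+3d'')\log\ell+\V_A(R')+(1+d'')\log F_A(q')+\V_{\{q''\}}(R'').
\]
\item If $R''$ is a thrice punctured sphere, and $A$ consists of its two unpaired punctures and a nonempty set $A'\subset R'$, then for a constant $F_*>0$
\[
\V_A(R_{s,t})=4\log\ell+\V_{A'}(R')+\log\bigl(F_*+F_{A'}(q')\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We argue along a sequence with $s$ convergent and $t$ tending to zero. Take $v$ positive on the side of $R'$. Write $\|\varphi\|$ for the pointwise hyperbolic norm, and let $N$ be arbitrarily large.

{\bf The differentials.} The collar has a conformal coordinate $z$ with $-\log|z|=2\pi\int_v^\infty r^{-2}dv$. We have $\|(dz/z)^2\|=4\pi^2r^{-2}$. Also $|z|\le e^{-2\pi/r}$ for $v\ge0$, and $|z|\le e^{-\pi^2/\ell}$ for $v\le0$. Expand $\varphi/(dz/z)^2$ in a Laurent series, and let $m'$ and $m''$ be its maxima on the circles $r=\frac32$ on the sides of $R'$ and $R''$. By Cauchy's estimate the positive powers sum to $O(m'|z|)$ on the collar. The negative powers satisfy the symmetric bound, and the constant term is at most $\min(m',m'')$.

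Away from the node each element of the frame differs from its value at $t=0$ by $O(|t|)$, which is $O(\ell^N)$. It follows that $\|\varphi_i'\|$ is $O(r^N)$ on the $R'$ side of the geodesic and $O(\ell^N)$ on the other side. The symmetric statement holds for $\varphi''_i$. On the collar $\|\varphi_0\|=(4\pi^2+o(1))r^{-2}+O(r^N)$. In the cusp regions the Schwarz Lemma improves each bound by a factor $r^N$.

{\bf The Eisenstein series.} Suppose that $A\subset R'$ and put $F=F_A(q')$. The function
\[
\psi=\frac1\pi\Bigl(\ell+v\bigl(\frac\pi2+\arctan\frac v\ell\bigr)\Bigr)
\]
is positive and is annihilated by $2-D$. It is $O(r)$, and is $O(\ell^3r^{-2})$ for $v\le0$. For fixed $v>0$ it tends to $v$. For fixed $v<0$, $\ell^{-3}\psi$ tends with its derivatives to $(3\pi v^2)^{-1}$. Also $\int_{\mathbb R}\psi r^{-4}dv=\frac34\ell^{-2}$.

Let $Y$ be the part of $R_{s,t}$ on the $R''$ side of the circle $v=\delta$. Let $\chi''$ equal $\chi$ on the half collar $v<0$, one for $v\ge0$, and zero on the rest of $Y$. Put $\kappa=D(\chi''\psi)-\chi''D\psi$, a function of size $O(\ell^3)$ supported in the band on the side of $R''$. The one-sided melding
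\[
M=\chi''\psi+G\kappa
\]
is bounded on $Y$ and is annihilated there by $2-D$. By Lemma \ref{green}, $M=\chi''\psi+O(\ell^3r)$ and $\ell^{-3}M$ converges on $R''$ to $E_{q''}/3\pi$. On the circle $v=\delta$ the limit of $M$ is $\delta$ and the limit of $E_A$ is $F\delta+O(e^{-1/\delta})$. Given $\epsilon>0$, take $\delta$ small and then $t$ small. The maximum principle gives
\[
(F-\epsilon)M\le E_A\le(F+\epsilon)M\quad\mbox{on }Y.
\]

{\bf The determinants.} We substitute the estimates and use dominated convergence. For absolute constants $c_1,c_2>0$ we have $\ell^3W_{00}\to c_1$ and $\ell^2Z_{00}\to c_2F$. The other diagonal blocks of $W$ converge to the matrices $W'$ and $W''$ of the components. The block of $Z$ for the $\varphi_i'$ converges to the matrix $Z'$ for $E_A$ on $R'$. The block for the $\varphi''_i$, divided by $\ell^3$, converges to $FZ''/3\pi$, where $Z''$ is the matrix for $E_{q''}$.

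The pairings of $\varphi_i'$ with $\varphi_j''$ are $O(\ell^N)$. The pairings of $\varphi_0$ with the other elements are $O(1)$, and its $Z$-pairings with the $\varphi_i''$ are $O(\ell^3)$. Scale the three groups of rows and columns by $\ell^{3/2},1,1$ in $W$, and by $\ell,1,\ell^{-3/2}$ in $Z$. Both matrices then have block diagonal limits, and the first formula follows.

For the second formula write $E_A$ as the sum of the contributions from $R'$ and from $R''$, and apply the above to each. Now $\ell^2Z_{00}$ tends to $c_2(F_{A'}(q')+F_*)$, where $F_*$ is the corresponding constant for $R''$, and there are no $\varphi_i''$.
\end{proof}

\begin{theorem}\label{ricci}
For $3g-3+n\ge2$ the Ricci curvature of the TZ metric of $\T_{g,n}$ takes negative values. For all but finitely many $(g,n)$ it also takes positive values.
\end{theorem}
\begin{proof}
In Lemma \ref{vol} we may replace $\log\ell$ by $-\log\log(1/|t|)$, which is independent of $s$.

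{\bf Negative values.} If $n\ge2$, split off a sphere with two of the punctures. If $n=1$, split off a torus with no puncture. Fix $s$ and put $\tau=\log(1/|t|)$. By Lemma \ref{vol} we have $\V_A=-c\log\tau+O(1)$, for $A$ the set of all punctures. If the Ricci curvature were nonnegative, then $\V_A$ would be superharmonic in $t$ and its circular mean would be concave in $\tau$. But a concave function which tends to $-\infty$ decreases at least linearly.

{\bf A function which is not plurisubharmonic.} Let $A$ have one or two elements. Let $R'$ be either a torus with punctures $A\cup\{q'\}$ or a sphere with punctures $A\cup\{q',q_1,q_2\}$. We claim that in each of the four cases $\log F_A(q')$ is not plurisubharmonic on the Teichm\"{u}ller space of $R'$.

The function is continuous, descends to moduli space, and by (\ref{meldprop}) is bounded above. If it were plurisubharmonic, then it would extend plurisubharmonically across the divisor of noded curves in the local manifold covers of the compact space $\Mbar$. It would be constant by the maximum principle. However $q'$ can be separated from $A$ by pinching two curves on the torus, or by pinching a curve about $q'$ and $q_1$ on the sphere. Then $F_A(q')$ tends to zero. The claim follows.

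{\bf Positive values.} Suppose that $2g+n$ is large and that the Ricci curvature of $\T_{g,n}$ is nonpositive. Put $k=\lfloor(n-1)/2\rfloor$. We split off pairs of punctures $k$ times, each time applying the second formula of Lemma \ref{vol}. The quantities $F$ from earlier steps converge at each later step, since the Eisenstein series do. A locally uniform limit of plurisubharmonic functions is plurisubharmonic. We conclude that
\[
\V_A+\sum_{j=1}^k\log\bigl(F_*+F_A(q_j)\bigr)
\]
is plurisubharmonic on $\T_{g,n-k}$. Here $A$ is the set of the one or two remaining original punctures, and $q_1,\dots,q_k$ are the new punctures.

Now apply the first formula of Lemma \ref{vol}, with $R'$ the above torus if $g\ge1$ and the above sphere if $g=0$, and with $R''$ fixed. For $q_j$ on $R''$ the quantity $F_A(q_j)$ tends to zero. We find that
\[
\Psi+(1+d'')\log F_A(q')
\]
is plurisubharmonic on the Teichm\"{u}ller space of $R'$. The locally defined continuous function $\Psi$ depends only on which of the four cases occurs, and $d''$ tends to infinity with $2g+n$. Suppose that this happened for infinitely many $(g,n)$. On dividing by $1+d''$ and passing to the limit, we would find $\log F_A(q')$ plurisubharmonic in one of the four cases, contrary to the claim.
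\end{proof}

For the holomorphic sectional curvature we let cusps accumulate on a Jordan curve. The cusp radius then converges to a conformal radius, whose logarithm gives the potential of A. Kirillov's metric on $\mathrm{Diff}(S^1)/S^1$. The curvature of that metric was computed by Kirillov and D. Yur'ev \cite{KY}, and positive sections were exhibited by M. Bauer, B. Kolev and S. Preston \cite{BKP}. Their calculations suggested the following example; the proof is independent of them.

\begin{theorem}\label{holsec}
For all but finitely many $(g,n)$ the holomorphic sectional curvature of the TZ metric of $\T_{g,n}$ takes positive values.
\end{theorem}
\begin{proof}
For a function $P$ on the disc $|s|<\frac14$ put
\[
J_P(\sigma)=\sigma^{-2}\Bigl(\frac1{2\pi}\int_0^{2\pi}P(\sigma e^{i\theta})\,d\theta-P(0)\Bigr).
\]
If $P$ is smooth and $h(\tau)$ is the mean of $P_{s\bar s}$ on $|s|=\tau$, then
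\[
J_P(\sigma)=4\int_0^1h(\sigma\tau)\,\tau\log(1/\tau)\,d\tau .
\]
Suppose that the holomorphic sectional curvature is nonpositive, and let $P$ be the potential along a holomorphic disc $\gamma$. Then $P_{s\bar s}=\|\gamma'\|^2$ is subharmonic, since $\partial_s\partial_{\bar s}\|\gamma'\|^2=\|\nabla_s\gamma'\|^2-\Rm(\gamma',\bar\gamma',\gamma',\bar\gamma')$. Hence $J_P$ is nondecreasing. The monotonicity of $J_P$ is preserved under bounded pointwise limits of $P$.

{\bf Reduction to spheres.} Put $b=\frac34s^2$ and $m=2g+\lfloor(n-1)/2\rfloor$, and assume that $m\ge3$. Let $X_m(s)$ be the sphere punctured at $s$ and at the $m$ points $\xi+b/\xi$ with $\xi^m=1$. Let $\varrho_m(s)$ be its cusp radius at $s$, relative to the coordinate $z-s$.

We complete $X_m(s)$ to a stable curve of type $(g,n)$. Pair $2g$ of the $m$ points to form nodes. At each remaining point attach a fixed sphere with two or three unpaired punctures. If $n=2$, place the second puncture instead on a sphere inserted at one of the nodes. Plumbing all nodes with a fixed small $t$ gives a holomorphic disc in $\T_{g,n}$, with potential as in Lemma \ref{pot}. As $t$ tends to zero, the modulus $|w_*|=e^{-2\pi/r}$ of each cusp coordinate converges on a small circle about its puncture. Since $\log|w/w_*|$ is harmonic, the cusp radii converge, locally uniformly in $s$. Up to a positive factor and an additive constant the potentials converge to $P_m=-\log\varrho_m$. If the theorem fails, then $J_{P_m}$ is nondecreasing for infinitely many $m$.

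{\bf The limit in $m$.} Let $\Omega$ be the interior of the ellipse $\{\xi+b/\xi:|\xi|=1\}$, and let $\varrho(s)$ be its conformal radius at $s$. The inverse of the cusp coordinate extends to a covering $\pi_m$ of $X_m(s)$ by the punctured unit disc, with $\pi_m(0)=s$ and $|\pi_m'(0)|=\varrho_m$. The Riemann map of $\Omega$ centered at $s$, restricted to the punctured disc, lifts through $\pi_m$. The Schwarz Lemma gives $\varrho\le\varrho_m$.

The maps $\pi_m$ omit three uniformly separated values. They form a normal family and $\varrho_m$ is uniformly bounded. The omitted values become dense in the ellipse, so by Hurwitz's theorem each limit maps the disc into $\Omega$. The Schwarz Lemma now gives $\limsup\varrho_m\le\varrho$. Thus $P_m$ converges boundedly to $P_\infty=-\log\varrho$, and $J_{P_\infty}$ is nondecreasing.

{\bf The ellipse.} The quantity $P_\infty(s)$ is the value at $s$ of the harmonic function on $\Omega$ with boundary values $-\log|z-s|$. Let $\Phi_k$ be the polynomial with $\Phi_k(\xi+b/\xi)=\xi^k+b^k\xi^{-k}$. Factor $z-s=\xi(1-\alpha/\xi)(1-\beta/\xi)$, where $\alpha+\beta=s$ and $\alpha\beta=b$. Then $|\alpha|,|\beta|\le|s|$ and $\Phi_k(s)=\alpha^k+\beta^k$. On the ellipse we have
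\[
-\log|z-s|=\Re\sum_{k\ge1}\frac{\Phi_k(s)}k\,\xi^{-k},\qquad
\xi^{-k}=\frac{\overline{\Phi_k(z)}-\bar b^k\Phi_k(z)}{1-|b|^{2k}} .
\]
The last expression is harmonic in $z$. Since $\Phi_1(s)=s$ and $\Phi_2(s)=-\frac12s^2$,
\[
P_\infty(s)=\sum_{k\ge1}\frac{|\Phi_k(s)|^2-\Re\bigl(\bar b^k\Phi_k(s)^2\bigr)}{k(1-|b|^{2k})}
=|s|^2-\frac34|s|^4+\frac18|s|^4+O(|s|^6).
\]
Hence $J_{P_\infty}(\sigma)=1-\frac58\sigma^2+O(\sigma^4)$, which is not nondecreasing. The contradiction completes the proof.
\end{proof}

\end{document}
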